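\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\widehat O}
\newcommand{\Transfer}{\mathsf{Transfer}}

\title{Sublinear Updates for Range Weighted Longest Increasing Subsequence Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maintain a sequence of $n$ values with positive real weights under insertions and deletions, and answer exact weighted longest increasing subsequence (LIS) queries in $n^{3/4+o(1)}$ amortized time per operation.
The algorithm is deterministic.
A query may restrict both indices and values, and an optimal subsequence of $k$ elements is reported in $O(k)$ additional time.
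To our knowledge, no sublinear bound was known, even for the query on the whole sequence.
If deletions are announced $\sqrt n$ operations ahead, as in offline and insertion-only sequences, value queries and updates take $n^{1/2+o(1)}$ amortized time.
This meets the exponent in the known reduction from $(\max,+)$ matrix multiplication.
The main tools are a dynamic structure for $(\max,+)$ inner products of distance vectors and an amortization that keeps each deleted element as a source.
\end{abstract}

\section{Introduction}

Consider a sequence whose elements have values and positive real weights.
An \emph{update} inserts or deletes an element at any index.
A \emph{query} specifies an interval of indices and an interval of values, and asks for the maximum weight of a strictly increasing subsequence within them.
A reporting query also returns such a subsequence.
Solving each query from scratch takes $O(n\log n)$ time.

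For static unweighted sequences and index intervals, near-linear preprocessing is due to Tiskin~\cite{Tis15}, with reporting added by Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25}.
Korogi~\cite{Kor26} recently handled arbitrary weights, with $O(n\log^2n)$ preprocessing and $O(\log n)$ query time; see also~\cite[Corollary~8]{KM26}.
Static queries that also restrict values are studied in~\cite{KR26,GD26}.

For dynamic unweighted sequences, Chen, Chu, and Pinsker~\cite{CCP13} give bounds proportional to the LIS length.
Approximation was studied by Mitzenmacher and Seddighin~\cite{MS20}, and Gawrychowski and Janczewski~\cite{GJ21a} maintain a $(1+\varepsilon)$-approximation in polylogarithmic time.
Kociumaka and Seddighin~\cite{KS21} maintain the exact length for the whole sequence in randomized $\widetilde O(n^{2/3})$ time.
The exact algorithms rely on the fact that an update changes every length by at most one.
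With weights, one update can change the optimum arbitrarily.

For the dynamic weighted problem, Gawrychowski and Janczewski~\cite{GJ21b} compute the $(\max,+)$ product of two $r\times r$ matrices by $O(r^2)$ operations on $O(r^2)$ elements.
Amortized time $O(n^{1/2-\varepsilon})$ would therefore give an $O(r^{3-2\varepsilon})$-time product.
We know of no upper bound for this problem that is polynomially better than recomputation.

\subsection{Our results}

We write $\Oh(\cdot)$ to hide a factor $2^{O(\sqrt{\log n})}$.
Throughout, $n$ bounds the length of the sequence, and the initial sequence is arbitrary.

\begin{theorem}\label{thm:main}
There is a deterministic online data structure that processes any $m$ updates and queries in $\Oh(n^{5/4}+m\,n^{3/4})$ total time and $\Oh(n^{5/4})$ space.
Reporting an optimal subsequence of $k$ elements takes $O(k)$ additional time.
\end{theorem}

Say that deletions are \emph{announced} if, before each group of $\lceil\sqrt n\rceil$ operations, we learn which of the present elements will be deleted in that group.
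Insertions and queries need not be known in advance.
This holds trivially for offline and for insertion-only sequences.

\begin{theorem}\label{thm:announced}
If deletions are announced, any $m$ updates and value queries can be processed deterministically in $\Oh(n+m\sqrt n)$ total time and $\Oh(n)$ space.
\end{theorem}

Additions, subtractions, and comparisons of weights have unit cost, as do comparisons of values and operations on $O(\log n)$-bit words.
The bounds do not depend on the magnitudes of the weights.

\begin{table}[t]
\centering\small
\caption{Time per operation for exact dynamic LIS. The last two bounds are amortized.}
\vspace{3mm}
\begin{tabular}{@{}lllll@{}}
\toprule
Result & Weights & Deletions & Queries & Time\\
\midrule
\cite{KS21}, randomized & Unit & Online & Whole sequence & $\widetilde O(n^{2/3})$\\
Recomputation & Positive real & Online & Indices and values & $O(n\log n)$\\
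Theorem~\ref{thm:main} & Positive real & Online & Indices and values & $n^{3/4+o(1)}$\\
Theorem~\ref{thm:announced} & Positive real & Announced & Indices and values & $n^{1/2+o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Tightness.}
The reduction of~\cite{GJ21b} is offline, so any polynomial improvement of Theorem~\ref{thm:announced} would give a truly subcubic $(\max,+)$ product.
Such products have recently been found~\cite{AV26}, so this is a barrier rather than a proof of optimality.
For unannounced deletions, we do not close the gap between the exponents $1/2$ and $3/4$.

\subsection{Overview}

We view the elements as points, and increasing subsequences as paths in a planar grid.
The distances from a source to a vertical line form a \emph{row}.
The distances from the line to a sink form a \emph{column}.
The best path across the line is their $(\max,+)$ inner product.
We store these vectors as trees in which equal subtrees are shared.
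Korogi's envelope construction shows that, on one line, the rows of any $O(n)$ sources have $\Oh(n)$ distinct nodes in total.

The first tool evaluates inner products in $\Oh(1)$ time while rows and columns come and go, at a cost of $\Oh(1)$ per changed node.
It uses only the fact that the difference of two rows, or of two columns, changes direction at most once.
Theorem~\ref{thm:announced} follows from this tool by divide and conquer.

For Theorem~\ref{thm:main}, we cut the plane into about $n^{1/4}$ vertical strips and work in phases of $\sqrt n$ operations.
On every strip boundary we maintain the rows of the $O(\sqrt n)$ sources of the phase.
An update rebuilds one strip, but a deletion may also change most of every later row.
The second idea is to make the deleted point a source.
Every old row is then spliced from its new version and the row of that point, so it loses only $\Oh(1)$ nodes.
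Since few nodes are lost and few can coexist, few are created.
A memoized procedure finds the new nodes in time proportional to their number.

\paragraph{Sources of the ideas.}
The grid and its exchange argument are standard~\cite{Sch98}, and Lemma~\ref{lem:build} adapts the construction of~\cite{Kor26}.
Our inner-product structure plays the role of Voronoi point location in planar distance oracles~\cite{CGL23}, but it has no access to the graph, which here has at least $n^2$ vertices.
Its certificates follow the inference method of Kane, Lovett, Moran, and Zhang~\cite{KLMZ17}.
Memoization over shared trees goes back to Pugh and Teitelbaum~\cite{PT89}.
Charging created paths to destroyed paths is due to Demetrescu and Italiano~\cite{DI04}.
Theorem~\ref{thm:announced} is the analogue for weighted LIS of the offline and incremental $\widetilde O(\sqrt n)$ bounds for planar distances~\cite{DGW22}.

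\section{Rows and columns}\label{sec:grid}

Intervals are integer intervals.
Order equal values by decreasing index, and regard each element as a point whose abscissa gives its index order and whose ordinate gives its value order.
Strictly increasing subsequences become \emph{chains}, which increase in both coordinates.
Section~\ref{sec:final} assigns the coordinates.
Until then, $P$ is a set of at most $n$ points with distinct abscissae and distinct ordinates in $[2,N-2]$, where $N=n^{O(1)}$.

Let $\Lambda$ be a formal weight larger than every real number.
A quantity $c\Lambda+w$ is stored as the pair $(c,w)$ and compared lexicographically.
The graph of $P$ has vertex set $[0,N)^2$.
Unit edges to the east and north have weight $0$, and unit edges to the south have weight $-\Lambda$.
For a point $p=(p_x,p_y)$ of weight $w_p$, put $p^-=(p_x-1,p_y-1)$ and add the edge $p^-\to p$ of weight $w_p$.
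The graph is planar, and all its cycles are negative.

For $u_x\le v_x$, let $d(u,v)$ be the maximum weight of a path from $u$ to $v$.
Then
\begin{equation}\label{eq:dist}
d(u,v)=
\begin{cases}
\text{the maximum weight of a chain in }(u_x,v_x]\times(u_y,v_y],&u_y\le v_y,\\
-\Lambda\,(u_y-v_y),&u_y>v_y.
\end{cases}
\end{equation}
Indeed, an optimal path uses as few south edges as possible.
A query asks for $d(s,t)$, for two vertices with $1\le s_x\le t_x\le N-2$ and $s_y\le t_y\le N-2$.

Fix a vertical line $x=X$.
The \emph{row} of a vertex $u$ with $u_x\le X$ and the \emph{column} of a vertex $v$ with $v_x\ge X$ are the vectors
\[
R_u[y]=d\bigl(u,(X,y)\bigr),\qquad C_v[y]=d\bigl((X,y),v\bigr),\qquad y\in[0,N).
\]
The line will be clear from the context.
We have $d(u,v)=\max_y\,(R_u[y]+C_v[y])$.

\section{Valley property}

\begin{lemma}\label{lem:exchange}
Let $X'\le X$ and $M[j,y]=d((X',j),(X,y))$.
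If $j\le j'$ and $y\le y'$, then
\[
M[j,y]+M[j',y']\ge M[j,y']+M[j',y].
\]
\end{lemma}
\begin{proof}
Optimal paths for the two terms on the right lie between the two lines, and their endpoints are oppositely ordered.
By planarity they share a vertex.
Exchanging their suffixes there gives walks for the two terms on the left, with the same total weight.
\end{proof}

The \emph{slope} of a vector $\delta$ at $y$ is $\delta[y+1]-\delta[y]$.
A vector is a \emph{valley} if no positive slope precedes a negative slope.
Every sublevel set of a valley is an interval.

\begin{lemma}\label{lem:valley}
Let $z_x\le X$, and let $G$ be the pointwise maximum of finitely many vectors $\gamma+R_u$, where $\gamma$ is a constant depending on $u$ and $u_x\le z_x$.
Then $G-R_z$ is a valley.
The mirrored statement holds for columns.
\end{lemma}
\begin{proof}
Put $\delta=G-R_z$, and define $M$ as in Lemma~\ref{lem:exchange} with $X'=z_x$.
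Every path counted in $G$ meets the line $x=z_x$.
Hence $G[y]=\max_j\,(g[j]+M[j,y])$ for some vector $g$, while $R_z=M[z_y,\cdot]$.

Fix $y$ and a maximizing $j$.
If $j\ge z_y$, then for all $y'>y$,
\[
\delta[y']\ge g[j]+M[j,y']-M[z_y,y']\ge g[j]+M[j,y]-M[z_y,y]=\delta[y].
\]
If $j\le z_y$, the same holds for all $y'<y$.
Thus no entry of $\delta$ exceeds both an earlier and a later entry.
If a positive slope preceded a negative slope, the largest entry between them would do so.
For columns, rotate the grid by $180^\circ$ and reverse all edges.
\end{proof}

Call a family of vectors \emph{regular} if, for any two members, the nonzero slopes of their difference change sign at most once.
By Lemma~\ref{lem:valley}, the rows on one line of one graph form a regular family, and so do the columns.

\section{Shared vector representations}

\subsection{Nodes}

Put $b=2^{\lceil\sqrt{\log n}\rceil}$ and round $N$ up to a power $b^h$, so that $h=O(\sqrt{\log n})$.
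The \emph{blocks} are the intervals of the complete $b$-ary subdivision of $[0,N)$.
The \emph{node} of a vector on a block $J$ consists of $J$ and the restriction of the vector to $J$, taken up to an additive constant.
We normalize its first entry to zero.

A node is \emph{plain} if all its slopes equal one number in $\{0,\Lambda,-\Lambda\}$.
Plain nodes are named by their block and slope, and are expanded only on demand.
Any other node stores its $b$ children and their offsets.
A balanced search tree on these tuples ensures that each node is stored once.
Equality of nodes is therefore tested in constant time.
A vector is a root node together with a constant.

The following operations take $\Oh(1)$ time.
\begin{enumerate}
\item Read an entry, find the node on a given block, or add a constant to a vector.
\item \emph{Splice} a prefix of one vector to the complementary suffix of another.
This creates $O(h)$ nodes.
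\item Given two nodes on one block, find the first or last place in a given subinterval where their slopes differ.
We descend both trees, skip equal children, and test the slopes between children directly.
\item Given two vectors whose difference $\delta$ is a valley, find a strict or weak sublevel set of $\delta$.
A position precedes all minimizers exactly when the next nonzero slope is negative.
Binary search with the previous operation thus finds a minimizer, and two further searches find the ends of the interval.
\end{enumerate}

\subsection{Building rows and columns}

\begin{lemma}\label{lem:build}
Fix a line and a set of $r$ points.
After $\Oh(r+1)$ preprocessing, any row or column on this line in the graph of these points can be produced in $\Oh(1)$ time.
Any $f$ such vectors have $\Oh(r+f)$ distinct non-plain nodes in total.
\end{lemma}
\begin{proof}
We treat columns; rows are symmetric.
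Keep only the points strictly to the right of the line.
Let $D_p[y]$ be the maximum weight of a chain that ends at $p$ and has all ordinates above $y$, or zero if $p_y\le y$.
For a set $E$ of points, let $H_E$ be the pointwise maximum of zero and the vectors $D_p$ with $p\in E$.

We use~\cite[Lemma~3.2]{Kor26}, with ordinates as indices and abscissae as values.
It states that if every point of $E$ lies to the left of every point of $E'$, then $H_{E'}[y]>H_E[y]$ holds exactly on a prefix of positions.
So $H_{E\cup E'}$ is obtained by one binary search and one splice.

As in~\cite[Algorithm~3]{Kor26}, process the points by increasing ordinate.
Maintain a balanced tree over the abscissae, in which each tree vertex stores $H_E$ for the processed points below it.
Keep all versions by path copying, as in~\cite{GD26}.
For any vertex $v$, the vector $H_E$ with $E=\{p\mid p_x\le v_x,\ p_y\le v_y\}$ is obtained from one version by $O(\log n)$ splices.
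For $v=p^-$, adding $w_p$ on the prefix $y<p_y$ gives $D_p$.
Inserting $D_p$ into the tree takes $O(\log n)$ more splices.

Finally, by~\eqref{eq:dist}, the column $C_v$ equals this $H_E$ for $y\le v_y$ and equals $-\Lambda(y-v_y)$ for $y>v_y$.
Preprocessing creates $\Oh(r)$ nodes, and each column creates $\Oh(1)$ more.
\end{proof}

\subsection{Inner products}

An \emph{oracle} holds two multisets of vectors, called its row side and its column side.
A non-plain node is \emph{active} on a side if it is a node of some vector on that side.

\begin{lemma}\label{lem:oracle}
An oracle holding $n^{O(1)}$ vectors can support the following operations deterministically.
\begin{enumerate}
\item Insert a vector on one side, provided that the other side is currently regular.
\item Remove a vector.
\item Given $R$ on the row side, $C$ on the column side, and an interval $I$, return the smallest $j\in I$ that maximizes $R[j]+C[j]$.
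\end{enumerate}
Each operation takes $\Oh(1)$ amortized time, plus $\Oh(1)$ for each node that becomes active or inactive.
\end{lemma}
\begin{proof}
Reference counts identify the active nodes.
Children are activated before their parents, and each activation receives a timestamp.
An interval splits into $O(bh)$ blocks.
It therefore suffices to maximize $a+c$ for two nodes $a$ and $c$ on one block $J$, each of which is plain or active on its side.

Every stored node keeps its answers against the three plain nodes on its block.
These are computed from its children.
Two plain nodes are handled directly.

Suppose that neither node is plain and, by symmetry, that $c$ was activated later.
Let $A$ be the set of nodes on $J$ that were active on the opposite side at that moment.
Then $a\in A$, and $A$ is regular.
When $c$ is activated, we build a certificate that leaves at most three candidate children for every member of $A$.

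\paragraph{Inference.}
Let $J_1,\dots,J_b$ be the child blocks.
For $\mu<\nu$, say that $\nu$ \emph{beats} $\mu$ for $a$ if $\max_{J_\nu}(a+c)>\max_{J_\mu}(a+c)$.
Otherwise $\mu$ beats $\nu$.
The \emph{span} of this pair is $J_\mu\cup\dots\cup J_\nu$.
If $a-a'$ is nondecreasing on the span, it is at least as large everywhere on $J_\nu$ as anywhere on $J_\mu$.
In that case,
\begin{equation}\label{eq:infer}
\nu\text{ beats }\mu\text{ for }a'\quad\Longrightarrow\quad\nu\text{ beats }\mu\text{ for }a.
\end{equation}

A span defines two total orders on the nodes on $J$.
One compares two nodes by their slopes at the first place in the span where these differ, and the other uses the last such place.
Both use node identifiers if no slope differs.
If $a,a'\in A$ and $a'$ precedes $a$ in both orders, then regularity implies that $a-a'$ is nondecreasing on the span.
Conversely, if $a-a'$ is monotone on the span, the two orders agree on this pair.

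Fix a quadruple $\mu<\nu<\mu'<\nu'$.
The pairs $(\mu,\nu)$ and $(\mu',\nu')$ have disjoint spans and give four orders.
The difference of two members of $A$ is monotone on at least one of these spans.
Hence, for any two members, the two orders of some span agree.

To \emph{probe} $a'\in A$ is to compute and store its winners in both pairs.
The probe \emph{settles} $a$ if $a=a'$, or if one of the following holds for one of the two pairs:
\begin{itemize}
\item $a'$ precedes $a$ in both orders of the pair, and the larger index wins for $a'$;
\item $a$ precedes $a'$ in both orders of the pair, and the smaller index wins for $a'$.
\end{itemize}
By~\eqref{eq:infer} and its contrapositive, we then know the winner of that pair for $a$.

\paragraph{Choosing the probes.}
Let $S$ be the set of unsettled members of $A$.
If $|S|<200$, probe all of them.
Otherwise, cut $S$ in each of the four orders into $50$ consecutive groups of size at most $\lceil |S|/50\rceil$.
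This partitions $S$ into at most $50^4$ cells.
Probe one member of each nonempty cell.

We claim that at most $|S|/2$ members remain unsettled.
Suppose not.
Any five members share a group with at most $20\lceil|S|/50\rceil\le|S|/2$ members.
We can therefore choose six unsettled members greedily, no two of which share a group in any order.
Color each pair of them by a span whose two orders agree on it.
Every two-coloring of the pairs of six objects has a monochromatic triangle.
So there are unsettled $a_1,a_2,a_3$ that appear in this sequence in both orders of one span.
The probe in the cell of $a_2$ lies strictly between $a_1$ and $a_3$ in both orders.
It settles $a_3$ if the larger index wins for it, and $a_1$ otherwise.
This is a contradiction.

Thus $O(\log n)$ probes settle all of $A$.
The certificate of $c$ consists of these probes, for all $O(b^4)$ quadruples.

To choose them without scanning $A$, keep the active nodes of each side, block, and quadruple in a dynamic four-dimensional range tree~\cite{WL85} under the four orders.
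Such a tree is created on first use.
It supports updates, counting in a box, and retrieving a member of a box, with polylogarithmically many comparisons amortized.
Each comparison takes $\Oh(1)$ time.
Whether a node is settled depends only on its position among the probes in the four orders.
Hence $S$ is a disjoint union of $O(\log^4n)$ boxes.
The group boundaries are found by binary search with counting queries, and the new probes by retrieval queries.

\paragraph{Evaluation.}
Given $a$ and $c$, scan the certificate.
For each quadruple, find a probe that settles $a$, and discard the child that loses the corresponding pair.
The child containing the smallest maximizer is never discarded.
Every quadruple contains a discarded child, so at most three children remain.
Recurse into them, using at each pair of nodes the certificate of the one activated later.
There are $O(3^h)=\Oh(1)$ calls, each with $\Oh(1)$ further work.

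A probe requires four evaluations on child blocks, whose certificates already exist.
Thus an activation takes $\Oh(1)$ amortized time.
Inactive nodes stay in memory, so old probes can still be compared.
\end{proof}

\section{Maintaining rows under deletions}\label{sec:deletions}

In this section $N=\Oh(n)$.
Fix a parameter $B\le n$ and the lines $X_i=\min(iB,N-1)$.
\emph{Strip} $i$ consists of the abscissae in $(X_i,X_{i+1}]$.
There are $K=\Oh(n/B)$ strips, each with at most $B$ points.

We maintain a point set $P$ and an initially empty set of vertices called \emph{sources}.
An operation either adds a source with positive abscissa or deletes a point.
A deleted point is first added as a source.

\begin{lemma}\label{lem:rows}
Over $F$ operations, the rows of all sources on all lines $X_i$ not to their left can be maintained in total time
\[
\Oh\bigl(FB+K(n+F^2)\bigr).
\]
On each line, nodes enter or leave the set of nodes of these rows $\Oh(n+F^2)$ times.
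\end{lemma}

The rest of the section proves this lemma.

\subsection{Crossing one strip}

For strip $i$, write $M[j,y]=d((X_i,j),(X_{i+1},y))$.
If $R$ is the row of a source on $X_i$, its row on $X_{i+1}$ is
\[
R^+[y]=\max_j\,(R[j]+M[j,y]).
\]
The \emph{winner} $\omega_R(y)$ is the smallest maximizing $j$.
By Lemma~\ref{lem:exchange}, it is nondecreasing in $y$.
It is also at most $y$, because for $j>y$ the south edges give
\[
R[j]+M[j,y]=R[j]-\Lambda(j-y)\le R[y]=R[y]+M[y,y].
\]

Call a vertex $(X_{i+1},y)$ an \emph{exit} if $y=N-1$ or some point of the strip has ordinate $y+1$.
For any $y$, let $v$ be the lowest exit with $v_y\ge y$.
By~\eqref{eq:dist}, $M[j,y]=C_v[j]$ for all $j\le y$.

The strip stores the structures of Lemma~\ref{lem:build} for its own points, on both boundary lines.
These produce any vector $M[j,\cdot]$, and the row on $X_{i+1}$ of any source inside the strip.
The strip also has an oracle on $X_i$.
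Its row side holds the rows of the sources.
Its column side holds the columns of the exits and of the vertices $p^-$ for the points $p$ of the strip.
One oracle query on $[0,y]$ gives $\omega_R(y)$, and hence $R^+[y]$.
By Lemmas~\ref{lem:build} and~\ref{lem:oracle}, these structures and columns can be rebuilt in $\Oh(B)$ time.

\subsection{Keys}

Let $Y$ be a block on which $\omega_R$ is not constant.
Let $a$ be the lowest node of $R$ whose block contains $\omega_R(\min Y)$ and $\omega_R(\max Y)$.
We say that $R$ \emph{uses the key} $(a,Y)$.

For a node $a$, let $\omega_a(y)$ be the smallest $j$ in its block that maximizes $a[j]+M[j,y]$.
If $R$ uses $(a,Y)$, then $\omega_R=\omega_a$ on $Y$.
Hence the key determines the winners on $Y$, the node of $R^+$ on $Y$, and the keys that $R$ uses on sub-blocks of $Y$.

Each strip has a table of the keys used by the current rows on its left line.
An entry stores the node of $R^+$ and pointers to the keys on the child blocks.
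Reference counts detect unused entries.
Algorithm~\ref{alg:transfer}, called with $Y=[0,N)$, computes the root of $R^+$.
It takes $\Oh(1)$ time, plus $\Oh(1)$ for each key that it adds.

\begin{algorithm}[t]
\caption{$\Transfer(R,Y)$ returns the node of $R^+$ on the block $Y$.}
\label{alg:transfer}
\begin{algorithmic}[1]
\State $j\gets\omega_R(\min Y)$, \ $j'\gets\omega_R(\max Y)$
\State \textbf{if} $j=j'$ \textbf{then} \Return the node of $M[j,\cdot]$ on $Y$
\State $a\gets$ the lowest node of $R$ whose block contains $j$ and $j'$
\If{$(a,Y)$ is not in the table}
  \For{each child block $Y_\mu$ of $Y$}
    \State $c_\mu\gets\Transfer(R,Y_\mu)$, \ $o_\mu\gets R^+[\min Y_\mu]-R^+[\min Y]$
  \EndFor
  \State Store under $(a,Y)$ the node with children $c_\mu$ and offsets $o_\mu$
\EndIf
\State \Return the node stored under $(a,Y)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:size}
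For a fixed point set, each node occurs in $O(bh)$ keys of a strip.
The rows of at most $F$ sources on one line have $\Oh(n+F)$ nodes and use $\Oh(n+F)$ keys.
\end{lemma}
\begin{proof}
The function $\omega_a$ is nondecreasing.
If $(a,Y)$ is a key, then $\omega_a$ passes from one child of $a$ to a later child within $Y$.
This happens in at most $b-1$ blocks of each size.

There are $O(N)$ plain nodes.
To count the others, apply Lemma~\ref{lem:build} to all of $P$.
This application serves only the analysis.
\end{proof}

\subsection{Effect of a deletion}

Let $e$ be a point of strip $i$ that has just been added as a source.
Its rows $R_e$ are the same before and after its deletion.
We first consider the table of strip $i$, whose input rows do not change.

\begin{lemma}\label{lem:hit}
One can find $O(Fh)$ keys of strip $i$, in $\Oh(F)$ time, such that every other key is used by the same rows and has the same table entry after $e$ is deleted.
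\end{lemma}
\begin{proof}
All quantities refer to the graph before the deletion.
Put $\alpha=C_{e^-}+w_e$ on the line $X_i$, and let $Z=R_e$ on the line $X_{i+1}$.
Then $M[j,y]\ge\alpha[j]+Z[y]$, and an entry for which this is strict survives the deletion.
For a row $R$, define
\[
Y_R=\{\,y\mid M[\omega_R(y),y]=\alpha[\omega_R(y)]+Z[y]\,\}.
\]
Entries of $M$ can only decrease.
So for $y\notin Y_R$, neither $\omega_R(y)$ nor $R^+[y]$ changes.

Let $j^*$ be the smallest maximizer of $R+\alpha$, found by one oracle query.
If $y\in Y_R$ and $j=\omega_R(y)$, then
\[
R[j]+\alpha[j]+Z[y]=R^+[y]\ge R[j^*]+M[j^*,y]\ge R[j^*]+\alpha[j^*]+Z[y].
\]
By the choice of $j^*$, equality holds throughout.
Thus $j$ maximizes $R+\alpha$, and $j^*$ attains $R^+[y]$.
Both were chosen smallest, so $j=j^*$.
It follows that
\[
Y_R=\{\,y\mid\omega_R(y)=j^*\}\ \cap\ \{\,y\mid M[j^*,y]-Z[y]\le\alpha[j^*]\,\}.
\]
The first set is an interval by monotonicity, and the second by Lemma~\ref{lem:valley}.
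Both can be found in $\Oh(1)$ time.

Call a key $(a,Y)$ used by $R$ \emph{hit} if $Y$ meets $Y_R$.
This does not depend on $R$, since the key determines the winners on $Y$.
A key that is not hit keeps its users and its entry, and no key below it is hit.
The winner is constant on $Y_R$, so the block of a hit key is not contained in $Y_R$.
It therefore straddles an end of $Y_R$.
There are $O(h)$ such blocks for each row.
\end{proof}

On later lines, rows may change in almost every entry.
Nevertheless, few nodes disappear, because $e$ remains a source.

\begin{lemma}\label{lem:loss}
On each line $X_{i'}$ with $i'>i$, the deletion of $e$ removes $O(Fh)$ nodes from the set of nodes of the rows, and makes $O(Fbh^2)$ keys of strip $i'$ unused.
\end{lemma}
\begin{proof}
Only the rows of sources $u$ with $u_x<e_x$ can change.
Let $R$ and $R'$ be the row of $u$ before and after the deletion.
Distinguishing the paths that use $e$ gives
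\[
R=\max(R',\ \gamma+R_e),\qquad \gamma=d(u,e^-)+w_e.
\]
By Lemma~\ref{lem:valley} in the new graph, the second term is strictly larger exactly on an interval.
Call a node of $R$ \emph{cut} if its block straddles an end of this interval.
There are $O(h)$ cut nodes.
On the block of any other node $a$, the row $R$ agrees with some $R''\in\{R',\gamma+R_e\}$.
Thus $a$ is still a node of a current row.

Suppose that $R$ uses $(a,Y)$ for such a node $a$.
The matrix of strip $i'$ is unchanged.
We have $R''\le R$ everywhere, with equality on the block of $a$, which contains the winners of $R$ on $Y$.
So $R''$ has the same winners on $Y$ and also uses $(a,Y)$.
Only keys of cut nodes can become unused, and Lemma~\ref{lem:size} bounds their number.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
Building all strips takes $\Oh(n)$ time.
To add a source, produce its first row by Lemma~\ref{lem:build}.
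Then alternately insert the row into the next oracle and apply $\Transfer$.

To delete a point $e$ of strip $i$, proceed as follows.
\begin{enumerate}
\item Add $e$ as a source, and remove the hit keys of Lemma~\ref{lem:hit} from the table of strip $i$.
\item Rebuild the structures and columns of strip $i$ without $e$.
\item For $i'=i,i+1,\dots$, recompute all rows on $X_{i'+1}$.
Use Lemma~\ref{lem:build} for sources in strip $i'$, and $\Transfer$ for sources further left.
Insert the new rows into the next oracle before removing the old ones.
Discard the unused keys of a strip only after all its calls to $\Transfer$.
\end{enumerate}
The table entries are correct by Lemma~\ref{lem:hit}, since no other strip changes its matrix.
Columns are inserted only on $X_i$, where the rows are unchanged and regular.
Rows are inserted only into oracles whose columns all come from one graph.
So Lemma~\ref{lem:oracle} applies.

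Consider one line.
Adding a source removes no node or key.
By Lemmas~\ref{lem:hit} and~\ref{lem:loss}, a deletion removes $\Oh(F)$ of them.
By Lemma~\ref{lem:size}, only $\Oh(n+F)$ are present after the last operation.
Hence $\Oh(n+F^2)$ are added in total, at a cost of $\Oh(1)$ each.
The remaining work is $\Oh(B+KF)$ per operation.
\end{proof}

\section{Updates and queries}\label{sec:final}

Balanced search trees maintain the index and value orders of the elements.
They translate a query into a rectangle in $\Oh(1)$ time.
Both algorithms use the following consequence of Lemma~\ref{lem:valley}.

\begin{lemma}\label{lem:merge}
Given $f$ rows $R_u$ on one line of one graph, their vertices $u$, and constants $\gamma_u$, the vector $\max_u(\gamma_u+R_u)$ can be built in $\Oh(f)$ time.
It has $O(fh)$ nodes that are not nodes of the given rows.
\end{lemma}
\begin{proof}
Add the rows by increasing $u_x$.
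By Lemma~\ref{lem:valley}, each new row exceeds the current maximum on an interval.
Find that interval and perform two splices.
\end{proof}

\subsection{Arbitrary deletions}

We prove Theorem~\ref{thm:main}.
List labeling~\cite{IKR81} maintains an ordered list of at most $n$ items with integer labels of size $O(n)$, using $O(\log^2n)$ amortized label changes per update.
Apply it to both orders.
To change a batch of labels, delete the affected points and then insert them at their new coordinates.
It therefore suffices to handle point insertions, point deletions, and queries in a fixed grid with $N=\Oh(n)$.

Set $B=\lceil n^{3/4}\rceil$, and restart from the current points after every $F=\lceil\sqrt n\rceil$ of these operations.
Within such a phase, the \emph{base} consists of the initial points that have not been deleted.
The other current points are \emph{new}.
Apply Lemma~\ref{lem:rows} to the base.
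The sources are the deleted base points, the inserted points, and the corners $s$ of the queries.
Each operation adds at most one source.
Below, $R_u$ denotes a row in the graph of the base, whereas $d$ and $C_v$ refer to the graph of all current points.

\paragraph{Updates.}
Each strip has a second oracle on its left line.
Its row side holds the same base rows as the first.
Its column side holds the current columns of the current exits, and of $p^-$ for the current points $p$ of the strip.
These columns come from Lemma~\ref{lem:build}.

The strip also stores the static structure of~\cite[Theorem~1.1]{Kor26} for its current points, listed by ordinate.
After $O(B\log^2n)$ preprocessing, this structure reports an optimal chain of $k$ points within any interval of ordinates in $O(k+\log n)$ time.

An update in the strip rebuilds these columns and this structure in $\Oh(B)$ time.
By Lemma~\ref{lem:rows}, keeping the base rows in the second oracles costs $\Oh(K(n+F^2))$ per phase.

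\paragraph{Queries.}
Let $s$ and $t$ lie in strips $i_s$ and $i_t$.
If $i_s=i_t$, use the static algorithm on the at most $B$ points of that strip.

Otherwise, let $Q$ be the set of new points $q$ with $q_x>s_x$ and $q_y>s_y$.
We compute $f(q)=d(s,q^-)+w_q$ for all $q\in Q$ with $q_x\le X_{i_t}$, strip by strip.
In strip $i_s$, the static algorithm gives these values.
For $i_s<i\le i_t$, put $V_i[y]=d(s,(X_i,y))$.
Cutting an optimal path at its last new point, if there is one, shows that
\begin{equation}\label{eq:forward}
V_i=\max\Bigl(R_s,\ \max_{q\in Q,\ q_x\le X_i}\bigl(f(q)+R_q\bigr)\Bigr).
\end{equation}
Build $V_i$ by Lemma~\ref{lem:merge}, and insert it on the row side of the second oracle of strip $i$.
This activates $O(Fh)$ nodes.
For each $q\in Q$ in the strip, one oracle query then gives
\[
f(q)=w_q+\max_j\,(V_i[j]+C_{q^-}[j]).
\]

In strip $i_t$, insert the column $C_t$ before inserting $V_{i_t}$.
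This costs $\Oh(B)$.
The inner product of these two vectors is the answer $d(s,t)$.
At the end of the query, remove $C_t$ and all the vectors $V_i$.
A vector $V_i$ may make the row side irregular, but no column is inserted while it is present.
So Lemma~\ref{lem:oracle} applies.

\paragraph{Reporting.}
Before removing the vectors, trace the path backwards.
The last inner product gives its position on $X_{i_t}$.
Given its position $y$ on $X_{i+1}$, query $V_i$ on $[0,y]$ against the column of the lowest exit at or above $y$.
This gives its position $j$ on $X_i$.
The static structure of strip $i$ then reports an optimal chain with ordinates in $(j,y]$.
The portions in strips $i_s$ and $i_t$ are computed by the static algorithm.

\paragraph{Running time.}
Apart from Lemma~\ref{lem:rows} and the output, an operation takes $\Oh(B+KF)$ time.
A phase therefore takes
\[
\Oh\bigl(FB+K(n+F^2)\bigr)=\Oh(n^{5/4})
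\]
time, which also bounds its space.
There are $\Oh(1+m/\sqrt n)$ phases.
Theorem~\ref{thm:main} follows.

\subsection{Announced deletions}

We prove Theorem~\ref{thm:announced}.
A phase is now one announced group of $F=\lceil\sqrt n\rceil$ operations.
The base consists of the elements present throughout the phase.
At any time there are at most $2F$ other elements, which we call \emph{loose}.
An update only edits the set of loose elements.

In each coordinate, place the base points at consecutive multiples of $2F+1$, leaving a free gap at both ends.
At each query, assign the loose elements free integer coordinates consistent with both orders.
Here $N=\Oh(n^{3/2})$, and all distances refer to the graph of the base.

Take a balanced binary tree over the abscissae.
Each tree vertex has an interval $(X',X'']$, a middle line $X$, and an oracle on that line.
Apply Lemma~\ref{lem:build} to the base points in the interval.
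Tree vertices without base points are created on first use.
This preprocessing takes $\Oh(n)$ time.

For a query $(s,t)$, let $Q$ consist of the loose points in the rectangle, the vertex $s$, and the vertex $t^+=(t_x+1,t_y+1)$ with weight zero.
Put $f(s)=0$, and for the other $q\in Q$ define
\begin{equation}\label{eq:loose}
f(q)=w_q+\max_{p\in Q,\ p_x<q_x}\bigl(f(p)+d(p,q^-)\bigr).
\end{equation}
A term with $p_y\ge q_y$ contains a negative multiple of $\Lambda$ and loses to the term $p=s$.
Every chain splits at its loose points into base chains.
Hence $f(t^+)$ is the answer.

Evaluate~\eqref{eq:loose} by an in-order traversal of the tree vertices whose intervals contain an abscissa of $Q$.
When such a vertex is visited, $f(p)$ is final for all $p\in Q$ in its left half.
If both halves contain members of $Q$, do the following.
\begin{enumerate}
\item Insert $R_p$ for the members $p$ in the left half, and $C_{q^-}$ for the members $q$ in the right half.
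\item Build $V=\max_p(f(p)+R_p)$ by Lemma~\ref{lem:merge}, and insert it.
\item For each $q$ in the right half, update $f(q)$ with $w_q+\max_j(V[j]+C_{q^-}[j])$.
\item Remove $V$.
\end{enumerate}
Each pair in~\eqref{eq:loose} is separated by exactly one middle line, so the values are correct.

The rows and columns from the first step stay in the oracle until the phase ends.
They all come from the graph of the base, so both sides are regular whenever $V$ is absent.
A phase inserts $O(F^2\log n)$ of them.
Each base point belongs to $O(\log n)$ tree vertices.
By Lemma~\ref{lem:build}, these insertions activate $\Oh(n+F^2)=\Oh(n)$ nodes in total.
The remaining work is $\Oh(F)$ per query.
A phase thus takes $\Oh(n)$ time and space, and Theorem~\ref{thm:announced} follows.

\end{document}
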